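# Exact thresholds and re-entrant cross-symmetry breaking of two-component discrete dipolar solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the ground states of a dipolar condensate in a chain of double wells, with the dipoles tilted by an angle θ. Earlier simulations indicated that, without contact interactions, the cross-symmetry of the solitons is never broken for θ > 0.22π (39.6°). We prove that it is broken there, and we determine the large-norm phase diagram for all angles and all contact strengths σ ≤ 0. For σ = 0 the ground states are asymmetric for θ < 38.9° and in a second window, 46.7° < θ < 51.7°. Between and above these ranges they are exactly cross-symmetric. For σ < 0 we obtain the last critical angle in closed form and find an island of off-site cross-symmetric ground states. For weak interwell hopping and σ = 0, symmetry breaking at small norms extends to 46.1°. We also locate the unique point at which the limiting bifurcation changes from subcritical to supercritical.

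**Keywords:** discrete solitons, dipole–dipole interactions, cross-symmetry breaking, ground states.

## I. Introduction

The dipole–dipole interaction (DDI) in a Bose–Einstein condensate is long-ranged and can be tuned by rotating the polarizing field [1]. In a deep optical lattice it supports discrete solitons [2]. When two lattices or waveguides are coupled, a soliton may populate them unequally. This spontaneous symmetry breaking has been studied for local nonlinearities [3, 4] and for dipoles polarized along the cores [5].

Fan *et al.* [6] introduced a chain of double wells with tilted dipoles. The tilt leaves only a combined reflection and exchange of the components, called cross-symmetry. They found on-site cross-symmetric solitons and, for interwell distances D < 0.7, off-site ones. A narrow region of asymmetric states separates the two families.

Li *et al.* [7] studied the breaking of this symmetry numerically at D = 1. They reported that:

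- without contact interactions, there is no breaking for θ > 0.22π, however large the norm;
- contact attraction raises this critical angle, which reaches π/2 near σ = −2;
- the bifurcation may be subcritical or supercritical.

To our knowledge these remain the best results on the model.

Our objective is to find the phase boundaries exactly. The main step shows that, despite the infinite range of the DDI, a ground state of large norm concentrates on at most four sites. This yields the large-norm phase diagram for σ ≤ 0 (Theorems 1 and 2). The diagram accounts for the critical angles reported in Ref. [7] for σ ≤ 0. It also contains phases not found there, one of which disproves the first statement above. Theorem 3 treats the opposite regime of broad solitons.

Several tools are borrowed. Minimization of the interaction energy at zero hopping was applied to three dipolar wells in Ref. [8]. The optimality conditions for quadratic forms on a simplex are classical [9], as are concentration–compactness [10] and continuation from zero hopping [11]. For the continuum equations of Sec. III D, the bifurcation point is due to Sakaguchi and Malomed [12], extending Ref. [3]. The expansion about that point is the wave and daughter-wave expansion of Yang [13].

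The model is formulated in Sec. II, the results are stated and proved in Sec. III, and Sec. IV concludes. No simulations are used. Apart from values quoted from Refs. [6, 7], all decimals are evaluations of, or bounds on, explicit formulas.

## II. The model

We consider the equations of Refs. [6, 7] on the infinite chain, with D = 1 and hopping rates C, J > 0:

$$
\begin{aligned}
i\dot\psi_n&=-\tfrac C2(\psi_{n+1}+\psi_{n-1})-J\phi_n+\Big[\sigma|\psi_n|^2-\sum_{m\ne n}\frac{f|\psi_m|^2}{|n-m|^3}-\sum_m g_{n-m}|\phi_m|^2\Big]\psi_n,\\
i\dot\phi_n&=-\tfrac C2(\phi_{n+1}+\phi_{n-1})-J\psi_n+\Big[\sigma|\phi_n|^2-\sum_{m\ne n}\frac{f|\phi_m|^2}{|n-m|^3}-\sum_m g_{m-n}|\psi_m|^2\Big]\phi_n .
\end{aligned}\tag{1}
$$

The DDI coefficients, counted positive when attractive, are

$$
f=3\cos^2\theta-1,\qquad g_k=\frac{3(k\cos\theta+\sin\theta)^2-1-k^2}{(1+k^2)^{5/2}},\qquad 0\le\theta\le\frac\pi2 .
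$$

The sums include the vertical interaction $g_0$, as in the definition and discussion of the kernel in Ref. [7]. With $w=3\sin2\theta=\sqrt{9-(2f-1)^2}$,

$$
g_0=1-f,\qquad g_{\pm1}=\frac{1\pm w}{4\sqrt2},\qquad g_{\pm2}=\frac{1+3f\pm2w}{25\sqrt5}. \tag{2}
$$

The norm is $P=P_\psi+P_\phi=\sum_n(|\psi_n|^2+|\phi_n|^2)$, and the asymmetry is $\eta=|P_\psi-P_\phi|/P$. A state is *cross-symmetric* if $\phi_{n_0-n}=\psi_n$ for some integer $n_0$. It is *on-site* for even $n_0$ and *off-site* for odd $n_0$. In both cases η = 0.

We number the wells along a zigzag: $\phi_n$ is site $2n$ and $\psi_n$ is site $2n-1$. The symmetries of Eq. (1) then include the translation $j\to j+2$ and the reflection $j\to1-j$.

Put $\kappa=-\sigma$, and let $A$ be the symmetric matrix of attractions, with $A_{jj}=\kappa$. Sites at zigzag distance $2k$ are coupled by $f/k^3$. The coefficient $g_k$ acts at distance $|2k-1|$. For example,

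$$A_{01}=g_1,\quad A_{12}=g_0,\quad A_{02}=f,\quad A_{03}=g_2,\quad A_{14}=g_{-1}.$$

Let $\rho_j$ be the fraction of the norm at site $j$. Up to a multiple of $P$, the conserved energy is

$$
E=K-\tfrac12P^2Q(\rho),\qquad Q(\rho)=\langle\rho,A\rho\rangle, \tag{3}
$$

$$
K=\tfrac C2\sum_n\big(|\psi_{n+1}-\psi_n|^2+|\phi_{n+1}-\phi_n|^2\big)+J\sum_n|\psi_n-\phi_n|^2,
$$

and $0\le K\le2(C+J)P$.

A *ground state* minimizes $E$ at fixed $P$. It is positive up to a constant phase: taking moduli does not increase $K$, and a nonnegative stationary solution cannot vanish at one site without vanishing everywhere. By *large norm* we mean $P\ge P_0(C+J)$, with $P_0$ depending only on θ and σ.

Let $M=\max(f,g_0,g_1)$. We shall use the bounds

$$
M\ge0.7,\qquad A_{jk}\le0.26M\ \ (|j-k|\ge3),\qquad A_{jk}\le0.2M\ \ (|j-k|\ge5). \tag{4}
$$

For the first, note that $f,g_0<0.7$ implies $w>2.97$ and hence $g_1>0.7$. The others follow from $f\le M$, $g_{-1}<0.177$, $g_{-2}<0.126$ and $|g_k|\le2(1+k^2)^{-3/2}$. The last expression is below 0.179 for $|k|=2$ and below 0.064 for $|k|\ge3$.

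## III. Spontaneous cross-symmetry breaking of the ground states

### A. Reduction to four sites

**Lemma 1.** *Let C, J ≥ 0 and let σ be real. If the infimum $E_P$ of $E$ at norm $P$ is negative, every minimizing sequence has a subsequence that converges in $\ell^2$ after translations.*

*Proof.* We follow Ref. [10]. Since the kernel is summable, $Q(\rho)\le\mathrm{const}\cdot\max_j\rho_j$. Hence a translated subsequence has a weak limit of norm $tP$, with $0<t\le1$. Summability also makes the energy split, up to $o(1)$, into that of the limit and that of the remainder. Rescaling amplitudes and using $K\ge0$ gives $E_{tP}\ge t^2E_P$. Thus $E_P\ge[t^2+(1-t)^2]E_P$, which forces $t=1$. ∎

By the Cazenave–Lions argument [10], the set of ground states is then orbitally stable.

Until Sec. III D we assume σ ≤ 0. A *maximizer* is a probability distribution ρ at which $Q$ attains its supremum $Q_*$. Two equally filled sites give $Q_*\ge(M+\kappa)/2$. By Lemma 1 and Eq. (3), maximizers exist, and so do ground states of large norm. As $P/(C+J)\to\infty$, the translated ground-state densities converge along subsequences to maximizers.

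At a maximizer, the potential $U=A\rho$ satisfies $U_j\le Q_*$, with equality on the support. Since $U_j\to0$ at infinity, the support is finite.

**Lemma 2.** *Let Ω consist of the support of a maximizer and at most one further site at which $U_j=Q_*$. Up to symmetry, Ω is contained in*

$$\Pi=\{0,1,2,3\}\qquad\text{or}\qquad T=\{0,2,3,4\}.$$

The set Π is a parallelogram. The set $T$ consists of three consecutive wells of one chain and one well of the other.

*Proof.* If ξ is supported in Ω and has zero sum, then ξ or −ξ is an admissible variation, and its first-order effect vanishes. Therefore

$$
\langle\xi,A\xi\rangle\le0,\quad\text{and in particular}\quad A_{jk}\ge\kappa\quad(j,k\in\Omega). \tag{5}
$$

Let $l=\min\Omega$ and $r=\max\Omega$, and suppose that $r-l\ge5$. Put $\delta=0.26M$, so that $\kappa\le A_{lr}<\delta$. Let $m_l$ and $m_r$ be the masses of the disjoint sets $\{l+1,l+2\}$ and $\{r-1,r-2\}$. Both are positive, because $U_l=U_r=Q_*>\delta$.

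In these sets choose occupied sites $l'$ and $r'$ that maximize $A_{ll'}$ and $A_{rr'}$. Then $Q_*-\delta\le(A_{ll'}-\delta)m_l$, and likewise at $r$. For $\xi=\mathbf e_l-\mathbf e_r$ and $\xi'=\mathbf e_{l'}-\mathbf e_{r'}$ we obtain

$$
\langle\xi,A\xi'\rangle\ge A_{ll'}+A_{rr'}-2\delta\ge(Q_*-\delta)\Big(\frac1{m_l}+\frac1{m_r}\Big)\ge4(Q_*-\delta)\ge0.96M .
$$

By (5), the Cauchy–Schwarz inequality applies to $-A$ on these vectors. It gives

$$
(0.96M)^2\le4(A_{lr}-\kappa)(A_{l'r'}-\kappa)\le0.8M^2,
$$

which is false. Hence $\Omega\subset\{0,\dots,4\}$ up to symmetry.

It remains to show that 1 and 4 cannot both belong to Ω. If they do, then $g_{-1}\ge\kappa\ge0$, so $w\le1$. One of $f,g_0$ is then negative, the other exceeds 1.9, and $g_1<0.36$. Each of the sites 2 and 3 is coupled to the pair $\{1,4\}$ by both $f$ and $g_0$, so (5) excludes them. Therefore $U_1\le g_1<M/2\le Q_*$, a contradiction. ∎

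Subtract κ from every entry of $A$ to obtain a matrix $B$ with zero diagonal. Put $q=Q_*-\kappa=\max\langle\rho,B\rho\rangle$. The entries of $B$ on Π and $T$ are

$$
a=f-\kappa,\quad b=g_0-\kappa,\quad c=g_1-\kappa,\quad d=g_2-\kappa,\quad e=f/8-\kappa .
$$

We call the equally filled pairs $\{1,2\}$ and $\{0,1\}$ the *rung* and the *diagonal*. They are on-site and off-site cross-symmetric, respectively. Up to symmetry, Π has two three-site subsets:

- the *triangle* $\{0,1,2\}$, with couplings $a,b,c$;
- the *wedge* $\{0,2,3\}$, with couplings $a,c,d$.

Both also fit inside $T$.

On Π put $x=\rho_0+\rho_3$, $y=\rho_1+\rho_2$, $\bar x=\rho_0-\rho_3$ and $\bar y=\rho_1-\rho_2$. Then

$$
2\langle\rho,B\rho\rangle=\big[dx^2+by^2+2(a+c)xy\big]-\big[d\bar x^2+b\bar y^2+2(a-c)\bar x\bar y\big]. \tag{6}
$$

Let $q_T$ be the maximum of $\langle\rho,B\rho\rangle$ on $T$, and $q_\Pi$ its maximum on Π subject to $\bar x=\bar y=0$. If $a+c>\max(b,d)$, the latter is attained with all four sites occupied, and

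$$
q_\Pi=\frac{(a+c)^2-bd}{4\chi},\qquad\chi=a+c-\frac{b+d}2 . \tag{7}
$$

Call a maximizer *strict* if it is the only one up to symmetry and $U_j<Q_*$ off its support. Write $a_+=\max(a,0)$.

**Lemma 3.** *Maximizers have the following properties.*

1. *If $M>\kappa$, then all $\rho_j\le1/2$, and on a three-site support each coupling is at most the sum of the other two.*
2. *If the support is Π, then $b,d\ge0$, $bd\ge(a-c)^2$ and $b\le a+c$. Setting $\bar x=\bar y=0$ gives a maximizer again.*
3. *If $b>a_++c_+$, the rung is a strict maximizer.*

*Proof.* (1) At an occupied site, $(M-\kappa)/2\le q=(B\rho)_j\le(1-\rho_j)(M-\kappa)$. On a support $\{i,j,k\}$ it follows that $B_{ij}/2\le q=(B\rho)_k\le(B_{ik}+B_{jk})/2$.

(2) By (5), the second bracket in (6) is a nonnegative form. At the symmetrized maximizer, $b/2\le q=(B\rho)_1=[(a+c)x+by]/2$, with $x>0$.

(3) Here $M=g_0>\kappa$ and $f<1/2$. If $a>0$, then $0<f<1/2<g_1$, so $2a<a+c<b$. Together with (4), this gives $a,d,e<b/2\le q$ in all cases. Site 0 therefore cannot be occupied in a support contained in $T$, which excludes the wedge as well. Parts 1 and 2 exclude the triangle and Π. Among supports of at most two sites, the rung is the only optimum. By Lemma 2, a further site with $U_j=Q_*$ would have $(B\rho)_j=(a+c)/2$ or $(d+e)/2$. Both values are below $q=b/2$. ∎

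The next lemma transfers these results to finite norm.

**Lemma 4.** *(i) If no maximizer is cross-symmetric, all ground states of large norm have $\eta\ge\eta_0>0$.*

*(ii) If there is a strict cross-symmetric maximizer, the ground state of large norm is unique up to phase and translation, and has exactly the same cross-symmetry.*

*Proof.* (i) By compactness it suffices to exclude a maximizer with mass 1/2 on each chain. Its support cannot be Π, by Lemma 3(2). So one chain has a single occupied site $j$. Then $q=(B\rho)_j\le B_{jk}/2$ for some $k$ in the other chain. The equally filled pair $\{j,k\}$ is thus a cross-symmetric maximizer, a contradiction.

(ii) Let $v=\sqrt\rho$, and let $\xi\perp v$ be real. With products taken sitewise,

$$
Q\Big(\frac{(v+\xi)^2}{1+\|\xi\|^2}\Big)=Q_*+2\sum_j(U_j-Q_*)\xi_j^2+4\langle v\xi,A\,v\xi\rangle+O(\|\xi\|^3).
$$

The first quadratic term is uniformly negative off the support, by strictness and $U_j\to0$. The second is negative definite on the support, since a null direction would give a segment of maximizers.

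So $v$ is a nondegenerate critical point on the unit sphere of $\ell^2$. The hopping adds a smooth perturbation of size $O((C+J)/P)$. By the implicit function theorem, exactly one critical point lies in a fixed small ball around $v$. Every normalized positive ground state of large norm has a translate in this ball. The reflection that fixes $v$ preserves the ball and the energy, so it fixes that ground state. ∎

### B. System without contact interactions, σ = 0

Now $a=f$, $b=1-f$, $c=g_1$, $d=g_2$ and $e=f/8$. As θ increases, $f$ decreases from 2 to −1. Define

$$
\tau=c-\frac{16\chi}{31}=\frac{15c+8d+8-24f}{31},\qquad
\omega=2c-\frac{4(b-d)^2}{f}-\frac{16\chi^2}{31f}.
$$

The three critical angles correspond to the following roots. The proof shows that the first two are unique in the stated intervals.

| Angle | Equation | Root |
|---|---|---|
| $\theta_a\approx38.9^\circ\approx0.216\pi$ | $q_\Pi=16f/31+\tau^2/\omega$ | $0.816<f_a<0.817$ |
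| $\theta_b\approx46.7^\circ\approx0.259\pi$ | $g_0g_2=(g_1-f)^2$ | $0.412<f_b<0.413$ |
| $\theta_c\approx51.7^\circ\approx0.287\pi$ | $g_0=f+g_1$ | $f_c=\frac12-\frac{2\sqrt2+\sqrt{74}}{33}\approx0.154$ |

**Theorem 1.** *For σ = 0 and any C, J > 0, the ground states of large norm are as follows.*

1. *For $0\le\theta<\theta_a$ they are asymmetric. As $P\to\infty$, $\eta\to1$ if $\tau\le0$, and $\eta\to1-2\tau/\omega$ otherwise.*
2. *For $\theta_a<\theta<\theta_b$ they are on-site cross-symmetric and concentrate on Π.*
3. *For $\theta_b<\theta<\theta_c$ they are asymmetric and concentrate on the triangle, with*
$$
\eta\to\frac{a^2-(b-c)^2}{\Delta}>0,\qquad\Delta=2(ab+bc+ca)-a^2-b^2-c^2 .
$$
4. *For $\theta_c<\theta\le\pi/2$ they are on-site cross-symmetric and concentrate on a rung.*

*In cases 2 and 4 the ground state is unique up to phase and translation.*

*Proof.* **Step 1: elementary estimates.** Primes denote $d/df$. From (2) and $w'=-2(2f-1)/w$ we obtain the following.

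- For $f\ge1/2$ we have $c'\le0$ and $d'<0.054$. Hence τ decreases. By (6), $q_\Pi$ grows at a rate below $\frac12(0.054+\frac12)<0.28$.
- On $[0.5,0.82]$ we have $0.694<c<0.708$, $0.15<d<0.17$, $c'>-0.08$ and $d'>0$.
- On $[0.78,0.89]$ we have $0.688<c<0.698$, $0.165<d<0.17$, $|b-d|<0.06$ and $\chi<1.65f$. Hence $\omega>1.357-1.406f$. This is positive, and exceeds 0.2 for $f\le0.82$.

We also need these values:

| $f$ | $c$ | $d$ | $\tau$ | $q_\Pi$ | $16f/31+\tau^2/\omega$ |
|---|---|---|---|---|---|
| 0.810 | 0.69566 | 0.16637 | 0.01051 | 0.42099 | 0.41848 |
| 0.816 | 0.69521 | 0.16660 | 0.00571 | 0.42164 | 0.42129 |
| 0.817 | 0.69513 | 0.16664 | 0.00490 | 0.42175 | 0.42177 |
| 0.820 | 0.69490 | 0.16675 | 0.00250 | 0.42208 | 0.42325 |

On $T$ put $s=\rho_0+\rho_4$, $t=\rho_4-\rho_0$ and $z=\rho_3$. For $f>0$, completing squares gives

$$
\langle\rho,B\rho\rangle=\frac{16f}{31}+2\tau z-\omega z^2-\frac{31f}{16}(s-s_z)^2-\frac f{16}(t-t_z)^2, \tag{8}
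$$

where $s_z=\frac{16}{31}(1-\chi z/f)$ and $t_z=8(b-d)z/f$.

Suppose a maximizer on $T$ occupies both 0 and 4. It then occupies 2 as well, since $U_0>0.26M$. Stationarity gives

$$
s=s_z,\qquad t=t_z,\qquad z(\tau-\omega z)=0,\qquad q=\frac{16f}{31}+\tau z . \tag{9}
$$

**Step 2: for $f\le0.81$, every maximizer lies in Π up to symmetry.** Otherwise it lies in $T$ and occupies 0 and 4. If $f\le1/2$, the bound $\rho_2\le1/2$ gives $q=U_0\le(0.5+0.179)/2<M/2$, which is impossible.

For $f\ge1/2$ put $r=0.81-f$. The uniform distribution on Π gives $q\ge(1+f+2c+d)/8$. By Step 1,

$$
q-\frac{16f}{31}\ge0.0028+0.38r,\qquad\tau\le0.0106+0.82r .
$$

Equation (9) then requires $z>0.26$, and even $z>0.40$ if $r\ge0.03$. But for $r\le0.03$ we have $z=\tau/\omega<0.18$. For $r\ge0.03$, the constraint $t_z\le s_z$ reads

$$z(15-14f+c-16d)\le f,$$

and gives $z\le0.78/2.05<0.39$. Both cases are contradictory.

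**Step 3: the point $f_a$.** On $[0.81,0.82]$, the unconstrained maximum of (8) has $0<z<0.06$, $0.46<s<0.52$, $|t|<0.04$ and $\rho_2>0.42$. It is admissible, so $q_T=16f/31+\tau^2/\omega$. Differentiating at the optimum gives

$$
q_T'\ge2s\rho_2-2z(\rho_4+0.08\rho_2)>0.3>q_\Pi' .
$$

Thus $q_T-q_\Pi$ has exactly one zero $f_a$ in this interval, located by the table. For $f\ge0.82$ we have $q_T\ge16f/31>q_\Pi$, because this holds at 0.82 and $16/31>0.28$.

Let $f>f_a$. Lemma 3(2) excludes the support Π, so maximizers lie in $T$. For $f\le0.89$, Eq. (8) gives $z=\tau_+/\omega<0.06$.

For $f>0.89$ we have $a>c+\max(b,d)$, which excludes the triangle and the wedge. Pairs are excluded by $16f/31>f/2$. So (9) holds, and $\tau<0$ forces $z=0$.

In both ranges the limiting asymmetry is $1-2z$. This proves case 1.

**Step 4: the point $f_b$.** Let $W=bd-(c-f)^2$. On $[0.65,0.82]$ we have $W>0.18\cdot0.15-0.126^2>0$. On $[0.5,0.65]$ we have $W>0.35\cdot0.15-0.208^2>0$.

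On $[0.15,0.5]$ we have $c>0.69$, $c'<0.09$ and $d'>0$. Hence

$$
W'=-d+bd'+2(c-f)(1-c')>-0.18+2\cdot0.19\cdot0.91>0 .
$$

Since $W(0.412)\approx-3\times10^{-5}$ and $W(0.413)\approx4\times10^{-4}$, there is exactly one zero $f_b$ in $[0.15,0.82]$.

Let $f_b<f<f_a$. Then $W>0$ and $a+c>\max(b,d)$. So (6) has a unique maximum, which is cross-symmetric and occupies all four sites. By Steps 2 and 3 it is the only maximizer up to symmetry. It is strict, because Lemma 2 allows no fifth site. Lemma 4(ii) proves case 2.

**Step 5: the remaining angles.** Let $f_c<f<f_b$. The support Π is excluded by $W<0$, and the wedge by $c>0.69>a+d$. Each of $a,b,c$ is less than the sum of the other two. An optimal pair is therefore improved by moving some mass to the third vertex of the triangle.

Only the triangle remains. Solving $(B\rho)_j=q$ on it gives

$$
(\rho_0,\rho_1,\rho_2)=\frac{\big(b(a+c-b),\ a(b+c-a),\ c(a+b-c)\big)}{\Delta},\qquad q=\frac{2abc}\Delta . \tag{10}
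$$

Its asymmetry is $1-2\rho_1$, which proves case 3.

Finally, $f<f_c$ implies $b>a_++c$. For $f\ge0$ this holds because $1-2f-g_1$ decreases on $[0,1/2]$. For $f<0$ it holds because $b>1>c$. Lemmas 3(3) and 4(ii) prove case 4. ∎

The angle $\theta_a$ agrees with the value 0.22π of Ref. [7], but case 3 shows that it is not the last transition. The following bound confirms this at an explicit norm, without using Lemma 2.

**Proposition.** *Let σ = 0 and $f=0.3$, so that $\theta\approx0.271\pi$. If $P\ge440C+190J$, ground states exist and none of them is cross-symmetric.*

*Proof.* Number the mirror pairs of a cross-symmetric density outward by $i=0,1,\dots$, and let $x_i$ be their masses. Then $Q=\sum\tilde A_{ik}x_ix_k$. Here $\tilde A_{ik}$ is the mean of two entries of $A$, at distances $|i-k|$ and $i+k+1$.

At this angle $M<0.703$, and entries at distance at least 4 are below 0.064. Also $\tilde A_{02}<0.24$. Hence $\tilde A_{ik}<0.384$ outside the block $i,k\le1$.

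For unit mass, the maximum on that block is $q_\Pi<0.38927$ in the on-site case. In the off-site case it is

$$\frac{1-g_1g_{-1}}{2(2-g_1-g_{-1})}<0.379.$$

Every cross-symmetric state therefore has $E>-0.38927P^2/2$.

The state with density (10) has $Q>0.39258$ and

$$
K/P=C+J-C\sqrt{\rho_0\rho_2}-2J\sqrt{\rho_1\rho_2}<0.721C+0.301J .
$$

Its energy is lower for the stated $P$. Existence follows from Lemma 1. ∎

### C. System with attractive contact interactions, σ < 0

**Theorem 2.** *Let σ ≤ 0 and C, J > 0. Consider the conditions*

- *(R) $b>a_++c_+$;*
- *(O) $c>a_++b_+$;*
- *(Π) $\min(b,d)>0$, $bd>(a-c)^2$ and $q_\Pi>q_T$.*

*If one of them holds, the ground state of large norm is unique up to phase and translation, and is cross-symmetric. It is off-site in case (O) and on-site otherwise. If all three fail even with > replaced by ≥, every ground state of large norm has $\eta\ge\eta_0>0$.*

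*Proof.* For the first statement, Lemma 4(ii) requires a strict cross-symmetric maximizer. Case (R) is Lemma 3(3).

In case (O), $M=g_1>\kappa$ and $f<0.71$. So $g_0>0.29$ and $b>d$. The inequality $c>a+b$ gives $\kappa>1-g_1>0.29$. Thus $e<0$, and by (5) the sites 0 and 4 cannot both lie in Ω. Lemma 3(1) excludes the triangle and the wedge. Lemma 3(2) excludes Π, because $b,d\ge0$ would give $c-a>b\ge\sqrt{bd}$. So the diagonal is the only maximizer. It is strict, since the further sites allowed by Lemma 2 have $(B\rho)_j=(a+b)/2$ or $(a+d)/2$, both below $c/2$.

In case (Π), $q_\Pi>q_T$ forces every maximizer to occupy all of Π. Equation (6) then forces $\bar x=\bar y=0$. The remaining quadratic function of $x$ is maximal only in the interior, so its maximum is unique. Strictness follows from Lemma 2.

Conversely, by Lemma 2 a cross-symmetric maximizer is a rung, a diagonal, or has support Π. Optimality of the rung requires $b\ge\max(0,a,c,a+c)$, which is the non-strict form of (R). In the same way, the diagonal requires the non-strict form of (O). By Lemma 3(2), the support Π requires the non-strict form of (Π). If all three fail, Lemma 4(i) applies. ∎

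Condition (R) reads $g_0>\max(\kappa,f,g_1,f+g_1-\kappa)$. The inequality $g_0>f$ means θ > π/4, and the others are linear in $\cos2\theta$ and $\sin2\theta$. Solving them for $-2<\sigma\le0$ shows that (R) is equivalent to $\theta>\theta_{\rm cr}(\sigma)$, where

$$
\theta_{\rm cr}(\sigma)=\max\left\{\arcsin\sqrt{\frac{1-\sigma}3},\ \ \theta_0,\ \ \frac12\arctan\frac1{\sqrt{32}}+\frac12\arccos\frac{-1-\sqrt{32}\,\sigma}{\sqrt{297}}\right\} \tag{11}
$$

and $\theta_0=\frac12\arctan\frac1{\sqrt8}+\frac12\arccos\frac{\sqrt8-1}9\approx48.9^\circ$. Theorem 2 has three notable consequences.

First, for $-2<\sigma<-1/\sqrt2$ there is a single transition, at $\theta_{\rm cr}=\arcsin\sqrt{(1-\sigma)/3}$. This gives 0.304π at σ = −1 and 0.417π at σ = −1.8, compared with the numerical values 0.3π and 0.413π of Ref. [7]. For σ < −2 the symmetry is broken at every angle.

Second, the last critical angle is not monotone in σ. As the attraction grows, it falls from 51.7° to 48.9° before rising to 90°.

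Third, condition (O) reads $g_1>\max(f,g_0,-\sigma,1+\sigma)$. It defines an island around θ = π/4 for

$$-1/\sqrt2<\sigma<-1+1/\sqrt2 .$$

Contact attraction therefore produces off-site cross-symmetric ground states at D = 1.

### D. Weak interwell hopping and the type of the bifurcation

We now allow either sign of σ. Define the total attractions within and between the chains,

$$
\alpha=2\zeta(3)f-\sigma,\qquad\beta=\sum_kg_k\approx2.1704\sin^2\theta-0.1455\cos^2\theta,
$$

and assume $\alpha+\beta>0$. Put $h=2\sqrt{J/C}$ and

$$
(\psi_n,\phi_n)=h\sqrt{C/(\alpha+\beta)}\,\big(u+v,\ u-v\big)\big|_{x=hn}.
$$

As shown below, when $h\to0$ the energy, in units of $C^2h^3/(\alpha+\beta)$, becomes

$$
\mathcal E=\int\big(u'^2+v'^2+v^2-u^4-v^4-\gamma u^2v^2\big)dx,\qquad\gamma=\frac{6\alpha-2\beta}{\alpha+\beta}. \tag{12}
$$

The norm becomes $P=4\sqrt{CJ}\,N/(\alpha+\beta)$, with $N=\int(u^2+v^2)dx$.

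For α > β, define ν > 1 by $\nu(\nu+1)=\gamma$. In our units the bifurcation point of Ref. [12] is

$$
P_{\rm bif}=\frac{8\sqrt{CJ}}{(\alpha+\beta)\sqrt{\nu^2-1}} .
$$

We also put

$$
I(p)=\int\operatorname{sech}^px\,dx=\frac{\sqrt\pi\,\Gamma(p/2)}{\Gamma((p+1)/2)},\qquad
H(\nu)=\frac{2(\nu^3-1)I(4\nu)}{(\nu^2-1)^2I(2\nu)^2}.
$$

**Theorem 3.** *Let $J/C\to0$ with $P/\sqrt{CJ}$ fixed. Ground states of Eq. (1) exist for small $J/C$, and the following hold.*

1. *If α ≤ β, then η → 0.*
2. *If α > β and $P>P_{\rm bif}$, then η stays bounded away from zero.*
3. *The equation $H(\nu)=1$ has exactly one root $\nu_*>1$, namely $\nu_*\approx1.722$. The bifurcation of the limiting problem (12) is supercritical for $\nu<\nu_*$ and subcritical for $\nu>\nu_*$. In the subcritical case, statement 2 extends to $P/P_{\rm bif}>p_1$ for some $p_1<1$.*

*Proof.* **Step 1: the limit.** The infimum of $\mathcal E$ at fixed $N$ is negative. Sampling smooth test functions shows that the upper limit of the scaled lattice infimum is no larger. Lemma 1 then gives existence.

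The inequality $\sum\psi_n^4\le\|\psi\|^3\|\psi_{\cdot+1}-\psi\|$ and the bound $E<0$ keep the piecewise linear interpolants $u,v$ of the ground states bounded in $H^1$. Shifting one density by $k$ sites therefore changes a scaled quartic sum by $O(|k|h)$. The DDI kernels have finite first moments, so the scaled energy is $\mathcal E+O(h)$. The scaled norm is likewise $N+O(h)$.

The interpolants thus form a minimizing sequence for (12). The argument of Lemma 1 applies in $H^1(\mathbb R)$ [10]. After translations, a subsequence converges in $L^2$ to a minimizer $(u,v)$ with $u\ge|v|$. Along it, $\eta\to2|\int uv|/N$.

The pair $(u,|v|)$ is also a minimizer, so it solves the Euler–Lagrange equations. By uniqueness for ordinary differential equations, $v$ vanishes either everywhere or nowhere. The limit of η is therefore positive exactly when $v\not\equiv0$.

**Step 2: statements 1 and 2.** If α ≤ β, then γ ≤ 2. Replacing $(u,v)$ by $(\sqrt{u^2+v^2},0)$ lowers $\mathcal E$ by at least $\int v^2$. Hence $v\equiv0$.

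The best state with $v\equiv0$ is $u=\sqrt\lambda\operatorname{sech}(\sqrt\lambda x)$, where $N=2\sqrt\lambda$. Its second variation in $v$ is $-\partial_x^2+\lambda+1-\gamma u^2$. For α > β, the lowest eigenvalue of this operator is $1-(\nu^2-1)\lambda$. It is negative for $P>P_{\rm bif}$, which proves statement 2.

**Step 3: the direction of the branch.** Rescale $x$ and the amplitudes so that the bifurcation occurs at λ = 1. The equations become

$$
-u''+\lambda u=2u^3+\gamma uv^2,\qquad-v''+(\lambda+\nu^2-1)v=2v^3+\gamma u^2v .
$$

Let $S=\operatorname{sech}x$. The operator $L=-\partial_x^2+1-6S^2$ is invertible on even functions, and the eigenvalue in Step 2 is simple and crosses zero transversally. Bifurcation from a simple eigenvalue [14], with the symmetry $v\to-v$, gives a branch

$$
u=S+\epsilon^2u_2+\dots,\qquad v=\epsilon S^\nu+O(\epsilon^3),\qquad\lambda=1+\epsilon^2\lambda_2+\dots
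$$

At order $\epsilon^2$ we find $u_2=\gamma R+\frac12\lambda_2(S+xS')$, where $LR=S^{2\nu+1}$. Here we used $L(S+xS')=-2S$.

Put $Y_m=\int S^mR$. Since $LS'=0$, we have $S'R'-S''R=-S^{2\nu+2}/(2\nu+2)$. Integrate this identity against $S^{2\nu-2}$, and the equation for $R$ against $S^{2\nu-1}$:

$$
\begin{aligned}
2\nu Y_{2\nu-1}-(2\nu+2)Y_{2\nu+1}&=I(4\nu)/(2\nu+2),\\
-2\nu(2\nu-2)Y_{2\nu-1}+(2\nu-3)(2\nu+2)Y_{2\nu+1}&=I(4\nu).
\end{aligned}
$$

Hence $\gamma^2Y_{2\nu+1}=-\nu^3I(4\nu)$. Integration by parts also gives $\gamma\int S^{2\nu+1}(S+xS')=\nu^2I(2\nu)$.

Solvability at order $\epsilon^3$ requires $\lambda_2I(2\nu)=2I(4\nu)+2\gamma\int S^{2\nu+1}u_2$. Therefore

$$
\lambda_2=\frac{2(\nu^3-1)I(4\nu)}{(\nu^2-1)I(2\nu)} .
$$

By self-adjointness of $L$, $2\int Su_2=\lambda_2-\nu^2I(2\nu)$. The norm along the branch is thus

$$
N=2+\epsilon^2(\nu^2-1)I(2\nu)\,[H(\nu)-1]+O(\epsilon^4). \tag{13}
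$$

**Step 4: uniqueness of $\nu_*$.** The function $\ell=I'/I$ increases, because $I$ is log-convex. The identity $I(p)I(p+1)=2\pi/p$ gives $\ell(p)+\ell(p+1)=-1/p$. So $-1/(2p-2)\le\ell(p)\le-1/(2p)$ for $p>1$, and

$$
\frac{H'}H\le\Big[\frac{\nu-1}{(\nu+1)(\nu^2+\nu+1)}-\frac1{2\nu}\Big]+\Big[\frac2{2\nu-1}-\frac1{\nu-1}\Big]<0 .
$$

Since $H(1^+)=\infty$ and $H(2)=4/5$, there is exactly one root. Equation (13) gives the type of the bifurcation.

**Step 5: the subcritical case.** Rescale each point of the branch to norm 2. It becomes a critical point of the energy with the coefficient $j_0=\nu^2-1$ of $v^2$ replaced by $j_\epsilon=4j_0/N^2>j_0$. Along this curve, the energy with coefficient $j_0$ has derivative

$$(j_0-j_\epsilon)\,\frac{d}{d\epsilon}\int v^2<0\qquad\text{for small }\epsilon>0 .$$

So the symmetric soliton is not a minimizer at $P_{\rm bif}$. By continuity, it is not a minimizer slightly below $P_{\rm bif}$ either. Step 1 completes the proof. ∎

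The root $\nu_*$ corresponds to β/α ≈ 0.196, which for σ = 0 means θ ≈ 32.7°. The condition α > β then becomes θ < 46.1°.

Combining Theorems 1 and 3 shows that the symmetry can also be restored by increasing the norm. For σ = 0, an angle between 38.9° and 46.1°, and sufficiently small $J/C$, the ground state is asymmetric at $P=2P_{\rm bif}$ and exactly cross-symmetric at large norm.

Theorem 3 does not say how small $J/C$ must be. At $J/C=0.1$, Ref. [7] reports only subcritical bifurcations, confined to θ < 0.22π. This suggests that the limit is approached only at smaller values.

## IV. Conclusion

We determined the symmetry of the large-norm ground states of the dipolar double-well chain for all σ ≤ 0, away from the borderline cases, with the DDI untruncated. Without contact interactions there are three critical angles, whereas one was known from simulations. With contact attraction, the last critical angle is given by Eq. (11), and off-site cross-symmetric ground states appear. For weak interwell hopping we found the limiting range of angles with symmetry breaking and an exact criterion for the type of the bifurcation.

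Two problems remain open. One is the large-norm diagram for contact repulsion, where Lemma 2 does not apply and larger clusters compete. The other is the location of the phase boundaries at intermediate norms and hopping rates.
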